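\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ffield}{\mathbb{F}_q(\!(t^{-1})\!)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A sum-product exponent of $68/49$ for polynomials of moderate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set of polynomials over $\Fq$ whose degrees are at most a small power of $|A|$. We show that $\max\{|A-A|,|AA|\}\gg_{\epsilon,q}|A|^{68/49-\epsilon}$. When $q$ is even this is a sum-product estimate, and for such sets it raises the exponent $6/5$ of Bloom and Jones to $1.3877\ldots$. The main ingredients are two entropy inequalities, which we derive from the product formula.
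\end{abstract}
\maketitle

\section{Introduction}

For a finite subset $A$ of a ring write
\[A\pm A=\{a\pm b:a,b\in A\}\qquad\text{and}\qquad AA=\{ab:a,b\in A\}.\]
The sum-product problem asks for the largest $\sigma$ such that $\max\{|A+A|,|AA|\}\geq|A|^{\sigma-o(1)}$ for every $A$.

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that $\sigma=2$ for the integers. Over the reals Solymosi \cite{So} proved that $\sigma\geq4/3$. A series of refinements, beginning with Konyagin and Shkredov \cite{KS}, has reached $1.338794$ in the work of Jia and Shen \cite{JS}. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} showed that $\sigma<2$ both for $\mathbb{R}$ and for $\ffield$. Their examples use fields of growing degree or genus, and do not settle the problem for $\mathbb{Z}$ or $\Fq[t]$.

In function fields, Bloom and Jones \cite{BJ} proved that
\[|A+A|^3|AA|^2\gg_\epsilon q^{-1}|A|^{6-\epsilon}\]
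for all finite $A\subset\ffield$. This gives $\sigma\geq 6/5$, which is the bound recorded as the best known in \cite{BSSZ}. They single out $\mathbb{F}_2[t]$, with polynomials read as strings of bits, as the case of interest in computer science. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $q$ and $\epsilon>0$ there is $c>0$ such that, if $A\subset\Fq[t]$ is finite and all its elements have degree at most $|A|^c$, then
\[|A-A|^{21}|AA|^{28}\gg_{\epsilon,q}|A|^{68-\epsilon}.\]
\end{theorem}

In characteristic $2$ sums and differences coincide, so we have a sum-product estimate.

\begin{corollary}
If $q$ is even and $A$ is as in Theorem~\ref{thm:main}, then
\[\max\{|A+A|,|AA|\}\gg_{\epsilon,q}|A|^{1+\frac{19}{49}-\epsilon}.\]
\end{corollary}

A set of $N$ polynomials can have degrees as small as $\log_qN$. The divisor bound settles the problem while the degrees are $o(\log N\log\log N)$, and gives no power saving much beyond that. The theorem allows degrees up to $N^c$. In particular it covers all sets of bit strings whose length is polynomial in $\log N$.

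One step of the proof gives a sharp inequality for triple products.

\begin{theorem}\label{thm:triple}
Under the same hypotheses, $|A-A||AAA|\gg_{\epsilon,q}|A|^{3-\epsilon}$.
\end{theorem}

The set of all polynomials of degree less than $d$ shows that $3$ cannot be increased. The statement one would most like is the same inequality for $|A+A||AA|$ and all $A\subset\ffield$, which would give $\sigma\geq3/2$. We have not proved this. Nor have we been able to remove the degree hypothesis from Theorem~\ref{thm:main}, or to replace $A-A$ by $A+A$ there when $q$ is odd. In those respects the theorem of Bloom and Jones is more general than ours.

Several ideas are borrowed. The count of pairs of popular products in Section~\ref{sec:proof} is that of Rudnev and Stevens \cite{RS}. Feeding a sixth moment estimate into such a count is due to Cushman, Demeter and Wu \cite{CDW}, in the setting of convex sets. Our sixth moment estimate is proved by the high-low method of Guth, Maldague and Wang \cite{GMW}. Proposition~\ref{prop:plane} is an entropic form of Solymosi's argument \cite{So}, and the use of additive structure in the sets $A\cap\rho^{-1}A$ goes back to \cite{KS}. Reading the product formula as an identity between overlaps of nested partitions follows, as we recall it, the approach to pinned distances in \cite{OA}. Lemma~\ref{lem:flat} is a relative of the Johnson bound for codes. Entropy on local trees is also used for sum-product estimates in \cite{ZZW}.

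The next section fixes notation and describes the plan of the proof.

\section{Function fields}\label{sec:ff}

If either theorem were false, there would be a sequence of counterexamples with a fixed $\epsilon$, sizes $N\to\infty$, and degrees at most $\Delta=N^{o(1)}$. We work with such a sequence throughout, and assume that $\Delta\geq n:=\log N$. All limits are taken along a fixed non-principal ultrafilter. We write $X\lesssim Y$ for $X\leq N^{o(1)}Y$. Implied constants may depend on $q$.

Entropy is denoted by $H$ and mutual information by $I$. The discrete random variables to which we apply them take $N^{O(1)}$ values, so an event of probability $o(1)$ can be ignored at a cost of $o(n)$ in entropy.

The \emph{places} $v$ are the monic irreducible polynomials together with $\infty$, which has degree $1$. A \emph{divisor} is a finitely supported real function $D$ on the places, and $\norm{D}=\sum_v|D_v|\deg v$. Give the set of pairs $(v,j)$, with $j\in\mathbb{R}$, the measure $\deg v\,dj$, and put
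\[e(D)(v,j)=\mathbf 1_{j\leq D_v}.\]
Then $\norm{e(D)-e(D')}_2^2=\norm{D-D'}$.

A \emph{point} is an element of $\mathbb{P}^1(\Fq(t))$. We represent it by a fixed pair $x=(x_0,x_1)$ of coprime polynomials, and let $\deg x$ be the larger of their degrees. Write $[x,y]=x_0y_1-x_1y_0$. Define a divisor $d(x,y)$ by
\[d_v(x,y)=\operatorname{ord}_v[x,y]\quad(v\neq\infty),\qquad d_\infty(x,y)=\deg x+\deg y-\deg[x,y].\]
For an integer $j\geq1$, the relation $d_v(x,y)\geq j$ says that $x$ and $y$ agree in the projective line modulo the $j$th power of the maximal ideal at $v$. It is therefore an equivalence relation. We call its classes \emph{balls}, regard each as labelled by $(v,j)$, and give it weight $\deg v$. The product formula says that the total weight of the balls containing two distinct points is
\begin{equation}\label{eq:product}
\norm{d(x,y)}=\deg x+\deg y.
\end{equation}

The plan is as follows. Section~\ref{sec:prime} bounds several multiplicative moments of $A$ by reducing modulo a random irreducible polynomial. These bounds alone would give the exponent $18/13$. To go further we show that the sets $A\cap\rho^{-1}A$ have few differences and, as a result, small multiplicative energy. Both statements must hold for almost all pairs of elements, and reduction modulo one prime only sees a small proportion of pairs.

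We therefore repeatedly sample a prime dividing $X-Y$, for a random pair $X,Y$. Either this nearly determines one element from the other, or we reach a configuration in which almost all of the divisor of $X-Y$ lies at primes that carry little information. Section~\ref{sec:flat} shows that the divisors of the differences are then almost orthogonal. Section~\ref{sec:recover} shows that such divisors can still be recovered after multiplication by an unknown factor. Section~\ref{sec:entropy} deduces the entropy inequalities, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Reduction modulo a prime}\label{sec:prime}

In this section $A$ is a set of at most $N$ non-zero polynomials of degree at most $\Delta$, and $\Sigma\geq\max\{N,|A-A|\}$. Put
\[A_\rho=\{a\in A:\rho a\in A\},\qquad r(\rho)=|A_\rho|,\qquad E_k=\sum_\rho r(\rho)^k.\]

For $L\geq q$, a \emph{random prime at level $L$} is a uniformly random monic irreducible $V$ of degree $\lfloor\log_qL\rfloor$. There are at most $L$ residue classes modulo $V$. There are at least $q^e/2e$ monic irreducibles of degree $e$, so a given non-zero polynomial of degree at most $\Delta$ is divisible by $V$ with probability at most $2q\Delta/L$.

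Let $\Sigma_V$ be the number of non-zero elements of $A-A$ divisible by $V$. If $\rho\neq1$ and $\rho\equiv1\pmod V$, then $a\mapsto a(\rho-1)$ maps $A_\rho$ injectively to these elements. Hence
\begin{equation}\label{eq:light}
r(\rho)\leq\Sigma_V.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $s\geq1$ and $\mathcal X=\{x:s\leq r(x)<2s\}$. Then
\begin{equation}\label{eq:swap}
|\mathcal X|s^2\lesssim\sum_{\rho\,:\,r(\rho)\lesssim\Sigma/s}r(\rho)^2.
\end{equation}
Consequently $E_3\lesssim\Sigma N^2$ and $E_{5/2}\lesssim\Sigma^{1/2}E_{3/2}$. Moreover there are $\tau\lesssim\Sigma^{1/2}$ and a set $\mathcal D$ on which $\tau\leq r<2\tau$, such that $|\mathcal D|\tau^2\gtrsim E_2$.
\end{lemma}

\begin{proof}
We claim that every $B\subset A$ with $|B|\geq s$ contains $\gtrsim s^2$ pairs $(a,b)$ with $r(b/a)\lesssim\Sigma/s$. This is trivial if $s\leq100q\Delta$. Otherwise let $V$ be a random prime at level $|B|/4$. By Markov's inequality, with probability at least $1/2$ it divides at most half of the elements of $B$ and satisfies $\Sigma_V\lesssim\Sigma/s$. In that event there are at least $|B|/2$ ordered pairs of distinct elements of $B$ lying in the same non-zero class, and \eqref{eq:light} applies to their ratios. A given pair is congruent with probability $\lesssim1/s$, so the claim follows.

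Apply the claim to $B=A_x$ for each $x\in\mathcal X$. A pair with ratio $\rho$ lies in at most $r(\rho)$ of the sets $A_x$, which proves \eqref{eq:swap}.

The right side of \eqref{eq:swap} is $\lesssim N^2\Sigma/s$, and also $\lesssim(\Sigma/s)^{1/2}E_{3/2}$. Summing over dyadic $s$ gives the two moment bounds. Finally choose $s$ with $|\mathcal X|s^2\gtrsim E_2$. If $s\leq\Sigma^{1/2}$ take $\mathcal D=\mathcal X$. Otherwise take the largest dyadic piece of the right side of \eqref{eq:swap}.
\end{proof}

\begin{lemma}\label{lem:six}
The number of solutions of $a_1a_2a_3=a_4a_5a_6$ in $A$ is $\lesssim\Sigma N^3$.
\end{lemma}

\begin{proof}
For a character $\chi$ of the discrete group $\Fq(t)^\times$ let $F(\chi)=\sum_{a\in A}\chi(a)$. The number of solutions is $\int|F|^6$, taken with respect to Haar probability measure. Since $\int|F|^2\leq N$, the region where $|F|^2\leq N\Sigma^{1/2}$ contributes at most $\Sigma N^3$. It remains to treat $\Omega=\{\alpha\leq|F|<2\alpha\}$ for $\alpha^2\geq N\Sigma^{1/2}$.

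Put $L=\alpha^2/16N$. By Markov's inequality there is a prime $V$ at level $L$ which divides $\lesssim N/L$ elements of $A$, has $\Sigma_V\lesssim\Sigma/L$, and divides $a-b$ for $\lesssim N^2/L$ pairs $a\neq b$. Let $F_1$ be the part of $F$ coming from the $N_1$ elements not divisible by $V$. Since $N/L\ll N^{1/2}$ and $\alpha\geq N^{3/4}$, we have $|F_1|\geq\alpha/2$ on $\Omega$.

Extend the characters $\theta$ of $(\Fq[t]/V)^\times$ to $\Fq(t)^\times$ by $\theta(V)=1$. Let $G(\chi)$ be the average of $|F_1(\chi\theta)|^2$ over these $\theta$. Then $G\geq\alpha^2/4L=4N$ on $\Omega$. The non-trivial frequencies of $G$ are ratios congruent to $1$ modulo $V$, so by Parseval's identity and \eqref{eq:light},
\[\int(G-N_1)^2\lesssim\frac{N^2}{L}\cdot\frac{\Sigma}{L}.\]
The set $U=\{G\geq2N\}$ contains $\Omega$ and is invariant under multiplication by each $\theta$. Hence
\[\frac{\alpha^2}{4}|\Omega|\leq\int_U|F_1|^2=\int_UG\leq\frac2N\int(G-N_1)^2\lesssim\frac{\Sigma N}{L^2}.\]
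Thus $\alpha^6|\Omega|\lesssim\Sigma N^3$, and we sum over dyadic $\alpha$.
\end{proof}

Theorem~\ref{thm:triple} follows by the Cauchy--Schwarz inequality.

\section{Flat states}\label{sec:flat}

Fix a small $\eta>0$. From now on let
\[L=N^\eta\qquad\text{and}\qquad\delta=(n^{-1}\log\Delta)^{1/4}=o(1).\]
A \emph{state} consists of disjoint sets $B_1,B_2$ of points of degree at most $\Delta$, with probability measures $\mu_1,\mu_2$ on them. We require that the atoms of each $\mu_i$ agree to within a factor of $2$, that the degree is constant on each $B_i$, and that its value on $B_1$ is at most its value on $B_2$. For $T\subset B_i$ let $\mu_T$ be $\mu_i$ conditioned on $T$. A state is \emph{small} if $\min|B_i|\leq L^5$.

Consider a state which is not small. Call a ball $C$ \emph{heavy} if $\mu_1(C)+\mu_2(C)>1$. Two independent points with law $(\mu_1+\mu_2)/2$ are distinct and lie in a given heavy ball with probability at least $1/5$. By \eqref{eq:product} the heavy balls therefore have total weight $O(\Delta)$. At each place they form a chain.

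A \emph{cut} is either a ball which is not heavy or the complement of a heavy ball. It has the weight $w(C)$ of that ball. Every cut satisfies $\mu_1(C)+\mu_2(C)\leq1$. Define three divisors by counting, at each place, as follows:
\begin{itemize}
\item $\gamma$ counts the heavy balls;
\item $\pi(x)$ counts the heavy balls which do not contain $x$;
\item $\kappa(x,y)$ counts the cuts which contain both $x$ and $y$.
\end{itemize}
For $x\neq y$, inclusion-exclusion and \eqref{eq:product} give
\begin{equation}\label{eq:kappa}
d(x,y)=\kappa(x,y)-\pi(x)-\pi(y)+\gamma,\qquad\norm{\kappa(x,y)}=h(x)+h(y),
\end{equation}
where $h(x)=\deg x+\norm{\pi(x)}-\norm{\gamma}/2$ is a multiple of $1/2$ of size $O(\Delta)$.

A cut is \emph{rare} if $\min_i\mu_i(C)<1/L$, and \emph{common} otherwise. By \eqref{eq:kappa} the common cuts have total weight $O(L^2\Delta)$.

To \emph{sample a cut}, choose $x\sim\mu_1$ and $y\sim\mu_2$ independently, and then choose a cut containing both with probability proportional to its weight. If there is no such cut, nothing is chosen. The state is \emph{flat} if the probability of obtaining a rare cut is at most $\delta$.

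\begin{lemma}\label{lem:flat}
A flat state has subsets $B_i'\subset B_i$ with $\mu_i(B_i')=1-o(1)$, and a value $s\geq1/2$ of $h$, with the following properties. Let $a\in\{0,1\}$ and $y\in B_2'$, and put
\[D(x)=\kappa(x,y)-a\pi(x),\qquad S=s+a\max_{x\in B_1'}\norm{\pi(x)}.\]
For $T\subset B_1'$ let $m_T$ be the $\mu_T$-mean of $e(D(x))$, and let $m=m_{B_1'}$.
\begin{enumerate}
\item $\norm{D(x)}\leq3S$ for all $x\in B_1'$.
\item $\norm{m_T-m}_2^2=o(S)$ whenever $|T|\geq L^3$.
\item For every divisor $D_0$, fewer than $L^3$ points $x\in B_1'$ satisfy $\norm{D(x)-D_0}\leq S/100$.
\item If $a=0$, then $\{(v,j):j>0,\ m(v,j)>0.7\}$ has measure $o(S)$, and \textup{(3)} also holds with $B_1'$ and $B_2'$ exchanged.
\end{enumerate}
All the estimates are uniform in the state, in $y$ and in $T$.
\end{lemma}

\begin{proof}
Below, $T$, $T'$ and $T_i$ denote subsets of $B_1$ or of $B_2$ of size at least $L^3$. Let $h(T)$ be the mean of $h$ on $T$. Let $R(T,T')$ be the mean weight of the rare cuts containing both $x\sim\mu_T$ and $y\sim\mu_{T'}$, counted as $0$ when $x=y$. Put
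\[\langle T,T'\rangle=\sum_{C\text{ common}}w(C)\mu_T(C)\mu_{T'}(C).\]
Averaging \eqref{eq:kappa} gives
\begin{equation}\label{eq:gram}
\langle T,T'\rangle+R(T,T')=h(T)+h(T')+o(1),
\end{equation}
since the diagonal contributes $O(L^2\Delta/L^3)$. For $T_i\subset B_i$ it follows that
\begin{multline}\label{eq:parseval}
\sum_{C\text{ common}}w(C)\bigl(\mu_{T_1}(C)-\mu_{T_2}(C)\bigr)^2+R(T_1,T_1)+R(T_2,T_2)\\
=2R(T_1,T_2)+o(1).
\end{multline}

We first show that $h$ is nearly constant. Discard its level sets of $\mu_i$-measure less than $\Delta^{-2}$, which have total measure $o(1)$. Each remaining level set has at least $L^3$ points, so $h\geq0$ on it. In fact $h\geq1/2$. Indeed, if $h$ vanishes on a set of points, then $\kappa$ vanishes on its pairs, so by \eqref{eq:kappa} its cross-ratios have no zeros or poles and lie in $\Fq$. Such a set has at most $q+1$ points.

Let $T_1,T_2$ be remaining level sets in $B_1,B_2$, with values $h_1,h_2$. By \eqref{eq:gram} and the Cauchy--Schwarz inequality,
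\[\langle T_1,T_2\rangle\leq(2+o(1))\sqrt{h_1h_2}.\]
By flatness, $\langle T_1,T_2\rangle=(1-o(1))(h_1+h_2)$ for all but an $o(1)$ proportion of such pairs, weighted by measure. For these pairs $h_1/h_2=1+o(1)$. Hence there is a value $s$ of $h$ such that $h=(1+o(1))s$ on sets $B_i^0$ of measure $1-o(1)$. Flatness now gives $R(B_1^0,B_2^0)=o(s)$. By Markov's inequality we may pass to subsets $B_i'$ of measure $1-o(1)$ such that $R(T,B_{3-i}')=o(s)$ for every $T\subset B_i'$.

Put $\nu(C)=(\mu_{B_1'}(C)+\mu_{B_2'}(C))/2$ for common cuts and $\nu(C)=0$ for rare ones, so that $0\leq\nu\leq0.6$. Let $T\subset B_1'$, and apply \eqref{eq:parseval} to $(T,B_2')$ and to $(B_1',B_2')$. Let $\mathcal C$ consist of the cuts containing $y$ and the complements of all heavy balls. Each $x\in B_1'$ lies in members of $\mathcal C$ of total weight $O(\Delta)$, so the rare members satisfy $\sum w(C)\mu_T(C)^2\leq R(T,T)+o(1)$. We obtain
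\begin{equation}\label{eq:unbiased}
\sum_{C\in\mathcal C}w(C)\bigl(\mu_T(C)-\nu(C)\bigr)^2=o(s).
\end{equation}
In particular the cuts in $\mathcal C$ with $\mu_T(C)>0.7$ have total weight $o(s)$.

We next identify the coordinates of $e(D(x))$. Suppose that $a=0$. The cuts containing $y$ at a given place form a chain, so the coordinates with $j>0$ are the indicators $\mathbf 1_C(x)$ of the cuts containing $y$. Suppose that $a=1$. Then $D(x)$ differs from $d(x,y)$ by a divisor independent of $x$. After a shift, the non-constant coordinates are therefore indicators of balls containing $y$, and each is $\mathbf 1_C(x)$ or $1-\mathbf 1_C(x)$ for the associated cut $C$. In either case let $\mathcal U\subset\mathcal C$ be the family of cuts which occur. Now (1) is clear, and (2) and the first part of (4) follow from \eqref{eq:unbiased}.

For (3) we claim that
\begin{equation}\label{eq:mass}
\sum_{C\in\mathcal U}w(C)\mu_T(C)\geq S/10.
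\end{equation}
If $a=0$ the sum is $(2+o(1))s$. If $a=1$, write $p=S-s$. Since $h$ is nearly constant and $\deg x\leq\deg y$, we have $\norm{\pi(x)}=p+o(s)$ on $B_1'$ and $\norm{\pi(y)}\leq p+o(s)$. Let $b$ be the mean weight of the complements containing both $x\sim\mu_T$ and $y$. Then $b\leq0.7p+o(s)$ by \eqref{eq:unbiased}. The balls in $\mathcal U$ contribute $2s-b+o(s)$ to the sum, and the complements contribute $p-b+o(s)$. Both contributions are non-negative, so the sum is at least $\max\{2s-0.7p,\,0.3p\}-o(s)$. This proves \eqref{eq:mass}.

The variance of $e(D(x))$ on $T$ is $\sum_{C\in\mathcal U}w(C)\mu_T(C)(1-\mu_T(C))$, which is therefore at least $0.3(S/10-o(S))>S/100$. So the divisors $D(x)$ with $x\in T$ cannot all lie within $S/100$ of $D_0$, which proves (3). When $a=0$ the argument is symmetric in the two sets.
\end{proof}

\section{Recovering a divisor}\label{sec:recover}

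The next lemma says that a step with no preferred direction can be recovered from its endpoint, provided the endpoint has entropy $O(n)$. The reason is that otherwise a random walk would remember too many of its steps.

\begin{lemma}\label{lem:walk}
Let $C$ be a constant, and let $\ell,\omega$ be finitely valued random variables with $H(\omega)\leq Cn$. Let $f$ be a function of $\omega$ with values in a real Hilbert space, and put $m=\E(f\mid\ell)$ and $z=f-m$. Suppose that $\norm z\leq C$, and that for some $\delta'=o(1)$,
\[\Prob(\langle z,\xi\rangle>\delta'\mid\ell)\leq e^{-n/C}\]
for every value of $\ell$ and every unit vector $\xi$. Then there are a function $J$ of $(\ell,\omega)$ taking $N^{o(1)}$ values, and a function $\hat m$ of $(\omega,J)$, such that $\E\norm{m-\hat m}^2=o(1)$.
\end{lemma}

\begin{proof}
Call $(\ell,\omega)$ the \emph{edge}. Call a function $J$ of the edge a \emph{tag} if the number of its values is bounded independently of $N$. Form the Hilbert space of $L^2$-bounded sequences of vector-valued functions of the edge, with inner product $\lim\E\langle\cdot,\cdot\rangle$, modulo null sequences. Let $\mathcal L$ be the closure of the set of functions of $(\ell,J)$, as $J$ ranges over all tags. Define $\mathcal M$ in the same way with $\omega$ in place of $\ell$.

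These are subspaces. Let $P$ and $Q$ be the orthogonal projections onto them. Multiplication by the indicator of an event is an orthogonal projection preserving both subspaces, so it commutes with $P$ and $Q$. It suffices to prove that $z\in\mathcal M$, since we may then let the error of approximation tend to zero slowly.

First, $Pz=0$. Indeed, if $\Prob(J=j\mid\ell)=p$, then
\[\E\bigl(\langle z,F(\ell,j)\rangle\mathbf 1_{J=j}\mid\ell\bigr)\leq\bigl(\delta'+Ce^{-n/2C}\bigr)\norm{F(\ell,j)}\sqrt p,\]
and we may sum over $j$ and average over $\ell$.

Let $R=(1-P)(1-Q)(1-P)$, a positive operator. Define $y_0=0$ and $y_{j+1}=Q(z+Py_j)$. For $g\perp\mathcal L$ we have $QPQg=QRg$ and $\langle z,Qg\rangle=\langle z,(1-R)g\rangle$. Hence $y_j=\sum_{i<j}QR^iz$ and $\langle z,z-y_j\rangle=\langle z,R^jz\rangle$. Let $c_j$ be the pointwise inner product of $z$ and $z-y_j$, a real function of the edge. For every event $\mathcal E$, the same identity applied to $z\mathbf 1_{\mathcal E}$ gives
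\[\lim\E(c_j\mathbf 1_{\mathcal E})=\langle z\mathbf 1_{\mathcal E},R^jz\mathbf 1_{\mathcal E}\rangle.\]

Suppose that $z\notin\mathcal M$. Then $\langle z,Rz\rangle>0$, so $\lim\Prob(c_1\geq\lambda)\geq\beta$ for some $\lambda,\beta>0$. By the spectral theorem and Jensen's inequality, every event $\mathcal E\subset\{c_1\geq\lambda\}$ satisfies
\[\lim\E(c_j\mathbf 1_{\mathcal E})\geq2\lambda_j\lim\Prob(\mathcal E),\qquad\text{where }2\lambda_j=\lambda^jC^{2-2j}.\]
Taking $\mathcal E=\{c_1\geq\lambda,\ c_j<\lambda_j\}$ shows that
\begin{equation}\label{eq:persist}
\lim\Prob(c_j\geq\lambda_j)\geq\beta\qquad\text{for all }j\geq1.
\end{equation}

Fix a large integer $k$ and then a small $\epsilon>0$. Choose a tag $J$ such that, for $j\leq k$, each $Py_j$ is within $\epsilon$ of a function of $(\ell,J)$ and each $y_j$ is within $\epsilon$ of a function of $(\omega,J)$. Let $e_0$ be a random edge. Obtain $e_{2i+1}$ from $e_{2i}$ by resampling with $(\omega,J)$ fixed, and $e_{2i+2}$ from $e_{2i+1}$ by resampling with $(\ell,J)$ fixed.

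We use the following observation. If $g\perp\mathcal M$, and $\xi$ is a bounded random vector determined by $e_0,\ldots,e_{2i}$, then $\E\abs{\langle\xi,g(e_{2i+1})\rangle}=o(1)$. To see this, replace $\xi$ by the function $\xi^*$ of $(\omega,J)$, with the same bound, which maximises the conditional expectation. Then $\xi^*\operatorname{sgn}\langle\xi^*,g\rangle$ lies in $\mathcal M$, and so is orthogonal to $g$. The same holds for $\mathcal L$ at the other steps.

Now $f-y_j=m+(z-y_j)$, and $P(z-y_j)=-Py_j$. Also $m-Py_j=f-(z+Py_j)$. So, when tested against a bounded $\xi$ determined by $e_0,\ldots,e_{2i}$, the three vectors
\[(f-y_j)(e_{2i+2}),\qquad(m-Py_j)(e_{2i+1}),\qquad(f-y_{j+1})(e_{2i})\]
give the same result up to an error of mean absolute value $O(\epsilon)$. Iterating, for $1\leq i<k$ we have
\[\E\bigl|\langle z(e_{2i}),f(e_{2k})-m(e_{2i})\rangle-c_{k-i}(e_{2i})\bigr|=O_k(\epsilon).\]
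If $\epsilon$ is small enough, \eqref{eq:persist} shows that the event
\[\langle z(e_{2i}),f(e_{2k})-m(e_{2i})\rangle\geq\lambda_{k-i}/2\]
has probability at least $\beta/2$.

Condition on $e_0,\ldots,e_{2i-1}$. This determines $m(e_{2i})$, and $f(e_{2k})-m(e_{2i})$ has norm at most $(2k+1)C$. If $e_{2i}$ and $\omega(e_{2k})$ were conditionally independent, the hypothesis would bound the probability of the event by the mean of $e^{-n/C}/\Prob(J\mid\ell)$, which is $O(e^{-n/C})$. By the data processing inequality,
\[I\bigl(e_{2i};\omega(e_{2k})\mid e_0,\ldots,e_{2i-1}\bigr)\geq\frac{\beta n}{2C}-O(1).\]
Summing over $i$ contradicts $H(\omega)\leq Cn$ when $k$ is large.
\end{proof}

Let $\psi$ be the continuous function which is $0$ on $(-\infty,0.7]$, is $1$ on $[0.8,\infty)$, and is linear in between. If $m$ is an average of functions $e(D)$, define its \emph{base} to be the divisor
\[\operatorname{base}(m)_v=\int\bigl(\psi(m(v,j))-\mathbf 1_{j\leq0}\bigr)\,dj.\]
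Adding a fixed divisor to every $D$ adds it to the base. In the notation of Lemma~\ref{lem:flat} put
\[u=D(x)-\operatorname{base}(m).\]
If $a=0$, part (4) of that lemma gives $\norm{u-\kappa(x,y)}=o(S)$.

\begin{corollary}\label{cor:recover}
Fix $a\in\{0,1\}$. Let $\ell$ be a random variable which determines a flat state, a point $y\in B_2'$ and a divisor $b$. Given $\ell$, let $x$ have law $\mu_{B_1'}$. Suppose that $\omega=D(x)+b$ takes $N^{O(1)}$ values. Then there are a random variable $J$ taking $N^{o(1)}$ values, and a divisor $\hat u$ determined by $(\omega,J)$, such that $\norm{u-\hat u}\leq S/1000$ with probability $1-o(1)$.
\end{corollary}

\begin{proof}
We include $S$, which has $O(\Delta)$ possible values, in $J$. Apply Lemma~\ref{lem:walk} to $\ell$ and $(\omega,S)$, with $f=(e(\omega)-e(0))/\sqrt S$. Its hypotheses follow from parts (1) and (2) of Lemma~\ref{lem:flat}, since fewer than $L^3$ points have measure $O(L^{-2})$.

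Write $m_*=\E(e(\omega)\mid\ell)$ and $\hat m=\E(m_*\mid\omega,J)$. The lemma gives $\E\norm{m_*-\hat m}_2^2/S=o(1)$. For real $p$ and $p'$,
\[\abs{\psi(p)-\psi(p')}\leq10\abs{p-p'}\mathbf 1_{0.6<p<0.9}+100\abs{p-p'}^2.\]
The set where $0.6<m_*<0.9$ has measure $O(S)$, since $\int m_*(1-m_*)\leq3S$. By the Cauchy--Schwarz inequality, $\norm{\operatorname{base}(m_*)-\operatorname{base}(\hat m)}=o(S)$ with probability $1-o(1)$. As $u=\omega-\operatorname{base}(m_*)$, we may take $\hat u=\omega-\operatorname{base}(\hat m)$.
\end{proof}

\section{Two entropy inequalities}\label{sec:entropy}

Let $X$ and $Y$ be random points of degree at most $\Delta$ which are independent given a random variable $Z$, with $\Prob(X=Y)=o(1)$. We describe a procedure which reveals information about them.

Fix a colouring of the points with $\lceil\Delta\rceil$ colours such that $X$ and $Y$ have the same colour with probability $o(1)$. A random colouring shows that one exists. Reveal the colours and degrees of $X$ and $Y$, and the dyadic ranges of their probabilities given $Z$. Abandon the procedure if the colours agree, or if either probability is less than $N^{-C}$ for a suitably large constant $C$. If necessary exchange the names of $X$ and $Y$ so that $\deg X\leq\deg Y$. Their conditional law is now $\mu_1\times\mu_2$ for some state.

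As long as the state is neither small nor flat, perform the following \emph{round}. Reveal $h(X)$ and $h(Y)$, and sample a cut $C$ containing $X$ and $Y$. The probability of choosing $C$ is
\[\frac{w(C)\mathbf 1_C(X)\mathbf 1_C(Y)}{h(X)+h(Y)}.\]
So the new conditional law is again a state, with each $B_i$ replaced by the intersection of $C$ with a level set of $h$. If there is no cut to choose, we restrict to the level sets only.

In each round the cut is rare with conditional probability more than $\delta$, and a rare cut divides $|B_1||B_2|$ by at least $L/2$. This can happen only $O(1/\eta)$ times, so the expected number of rounds is $O(1/\eta\delta)$. Abandon the procedure if it has not stopped after $\delta^{-2}$ rounds. If it stops at a flat state, abandon it unless $X\in B_1'$ and $Y\in B_2'$. The total probability of abandonment is $o(1)$.

Call everything revealed the \emph{history}. A round samples either one of $O(\Delta)$ complements of heavy balls, or a ball. A ball is determined by its place, one of $O(\Delta)$ values of $j$, and any one of its points. Since $\delta^{-2}\log\Delta=o(n)$, we have the following property.
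\begin{quote}
$(\ast)$ Given $Z$, either one of $X$ and $Y$, and the list of the finite places of the sampled balls, there are $N^{o(1)}$ possible histories. Every place in the list divides $[X,Y]$.
\end{quote}

The first inequality concerns differences of vectors. The \emph{slope} of a non-zero vector in $\Fq[t]^2$ is the point which it represents.

\begin{proposition}\label{prop:plane}
Let $p$ and $p'$ be random non-zero vectors in $\Fq[t]^2$, with entries of degree at most $\Delta$, which are independent given $Z$. Suppose that their slopes lie in a fixed set $\mathcal X$ and are equal with probability $o(1)$. Then
\[H(p-p'\mid Z)\geq H(p\mid Z)+H(p'\mid Z)-\log|\mathcal X|-o(n).\]
\end{proposition}

\begin{proof}
Run the procedure on the two slopes, renaming the vectors if necessary so that $p$ has slope $X$ and $p'$ has slope $Y$. Two distinct slopes and $p-p'$ determine $p$ and $p'$. It therefore suffices to describe the slopes, given $Z$ and $p-p'$, at an entropy cost of $\log|\mathcal X|+5\eta n+o(n)$, since $\eta$ is arbitrary.

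Suppose that the procedure ends with $|B_2|\leq L^5$. Specify $X$. We then know $[X,p']=-[X,p-p']$, which is a non-zero multiple of $[X,Y]$ of degree at most $2\Delta$. Every place in the list is one of its irreducible factors, so by $(\ast)$ the history costs $o(n)$. Then $Y$ costs at most $5\eta n$. The case $|B_1|\leq L^5$ is symmetric.

Suppose that it ends at a flat state; we may assume that the probability of this is not $o(1)$. Specify $X$ and the history as before, and also $d_\infty(X,Y)$. Write $p'=gY$ with $g\in\Fq[t]$, and let $(g)$ be the divisor of zeros of $g$ at the finite places. From $[X,p']=g[X,Y]$ and \eqref{eq:kappa} we can compute
\[\omega=d(X,Y)+(g)+\pi(X)=\kappa(X,Y)+\bigl(\gamma-\pi(Y)+(g)\bigr).\]
Let $\ell$ consist of $Z$, the history and $p'$. It determines the last bracket, and given $\ell$ the point $X$ has law $\mu_{B_1'}$. Apply Corollary~\ref{cor:recover} with $a=0$. At a further cost of $o(n)$ we obtain a divisor $\hat u$ with $\norm{\kappa(X,Y)-\hat u}\leq S/100$, with probability $1-o(1)$. By part (4) of Lemma~\ref{lem:flat} this leaves fewer than $L^3$ possibilities for $Y$.
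\end{proof}

The second inequality says that a difference has much information in common with its dilates.

\begin{proposition}\label{prop:dilate}
Let $\rho$ be a random element of $\Fq(t)^\times$, and let $X,Y$ be independent given $\rho$. Suppose that $X,Y,\rho X,\rho Y$ are non-zero polynomials of degree at most $\Delta$, and that $\Prob(X=Y)=o(1)$. Suppose also that, given $\rho$, both $X$ and $Y$ lie in a set of size at most $\tau$. Then
\[I\bigl(X-Y;\rho(X-Y)\bigr)\geq H(X\mid\rho)+H(Y\mid\rho)-\log\tau-o(n).\]
\end{proposition}

\begin{proof}
Put $U=X-Y$ and $U'=\rho U$. Identify a polynomial $X$ with the point $(1,X)$ and run the procedure with $Z=\rho$. Let $V$ be the list in $(\ast)$, with a blank in place of each entry which divides $X$, or equivalently $Y$. If the procedure is abandoned let $V$ be empty. Put $\Lambda=\log|B_1|$ if it ends at a flat state, and $\Lambda=0$ otherwise.

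To describe $(X,Y)$ given $\rho$, first specify $V$ and one of the two variables. We take $Y$ in the flat case, and the variable on the larger side in the small case. The blanks are irreducible factors of this variable, so by $(\ast)$ the history costs $o(n)$. Finally specify the other variable. This shows that
\begin{equation}\label{eq:describe}
H(X\mid\rho)+H(Y\mid\rho)\leq H(V)+\log\tau+\E\Lambda+5\eta n+o(n).
\end{equation}

An entry $v$ of $V$ which is not blank divides $U$. It also divides $U'$, since $\rho Y$ is a polynomial and $v\nmid Y$. Hence $H(V\mid U)$ and $H(V\mid U')$ are $o(n)$.

In the flat case let $\ell$ consist of $\rho$, the history and $Y$. Apply Corollary~\ref{cor:recover} with $a=1$ twice, once to $\omega=d(X,Y)$ and once to the divisor obtained by adding the orders of $\rho$ at the finite places. By \eqref{eq:kappa} both have the required form, with the same $u$. Once $d_\infty(X,Y)$ is known, they are determined by $U$ and $U'$ respectively. We obtain estimates $\hat u$ and $\hat u'$ for $u$. (If the flat case has probability $o(1)$ this step is not needed.)

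Let $J$ consist of the two auxiliary variables from the corollary, the number $d_\infty(X,Y)$, and a bit recording whether both estimates are within $S/1000$ of $u$. Let $T$ record how the procedure ended and, in the flat case, $S$ and $\lfloor\Lambda\rfloor$. Put $W=(V,T,J)$. Then $H(W\mid U)$ and $H(W\mid U')$ are $o(n)$, so
\begin{equation}\label{eq:common}
I(U;U')\geq H(V)+I(U;U'\mid W)-o(n).
\end{equation}

Fix a value of $W$ for which the state is flat and both estimates succeed. Then $\hat u$ is a function of $U$, $\hat u'$ is a function of $U'$, and $\norm{\hat u-\hat u'}\leq S/500$ with certainty. On the other hand, let $u_0$ be any fixed divisor. The pair $(V,T)$ is determined by $\ell$, so part (3) of Lemma~\ref{lem:flat} gives
\[\Prob(\norm{\hat u-u_0}\leq S/500\mid W)\leq\frac{\Prob(\norm{u-u_0}\leq S/100\mid V,T)}{\Prob(J\mid V,T)}\ll\frac{L^3e^{-\lfloor\Lambda\rfloor}}{\Prob(J\mid V,T)}.\]
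So an event which is certain under the joint law of $U$ and $U'$ has at most this probability under the product of their laws. Taking logarithms and averaging, and using $H(J)=o(n)$, we find that
\[I(U;U'\mid W)\geq\E\Lambda-3\eta n-o(n).\]
Combine this with \eqref{eq:describe} and \eqref{eq:common}, and let $\eta\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the given set $A_0$; we may assume that $0\notin A_0$. Write $|A_0|=N$, $|A_0-A_0|=\Sigma$ and $|A_0A_0|=MN$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma^{21}M^{28}\gtrsim N^{40}.
\end{equation}
Since $\Sigma\geq N$, we may assume that $M\leq N^{19/28}$.

\smallskip
\emph{Popular products.} Let $\Pi$ be the set of elements with at least $N/64M$ representations in $A_0A_0$. At most $N^2/64$ pairs have product outside $\Pi$. Let $A$ be the set of $a\in A_0$ such that $ac\notin\Pi$ for at most $N/8$ elements $c\in A_0$. Then $|A|\geq7N/8$. We use the notation of Section~\ref{sec:prime} for this set $A$.

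Consider triples $(\rho,a,c)$ with $a\in A_\rho$ and $c\in A$. Call such a triple \emph{good} if $ac$ and $\rho ac$ lie in $\Pi$. For each $\rho$ and $a$, at least $N/2$ choices of $c$ are good. Let $m(\rho,a,c)$ be the number of $(a',c')\in A_\rho\times A$ with $a'c'=ac$. Grouping these by $a'/a$ shows that the sum of $m$ over all triples is $E_3$.

For fixed $\rho$, the sum of $1/m$ over good triples counts distinct elements $y\in\Pi$ with $\rho y\in\Pi$. Each of these gives at least $r(\rho)(N/64M)^2$ solutions of $a_1a_2a_3=a_4a_5a_6$ in $A_0$, and all these solutions are distinct. By Lemma~\ref{lem:six},
\begin{equation}\label{eq:chain}
\sum_{(\rho,a,c)\text{ good}}\frac{r(\rho)}{m(\rho,a,c)}\lesssim\Sigma NM^2.
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}, $(NE_{3/2})^2\lesssim\Sigma NM^2\cdot\Sigma N^2$. Using that lemma again,
\begin{equation}\label{eq:fivehalves}
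E_{5/2}^2\lesssim\Sigma^3NM^2.
\end{equation}

\smallskip
\emph{Differences in the sets $A_\rho$.} Take $\mathcal D$ and $\tau\lesssim\Sigma^{1/2}$ from Lemma~\ref{lem:moments}, and put $E=|\mathcal D|\tau^2$. Then $E\gtrsim E_2\gtrsim N^3/M$. Since $|\mathcal D|\tau\leq N^2$, we have $\tau\gtrsim N/M\geq N^{9/28}$.

Let $(\rho,a)$ be any random pair with $\rho\in\mathcal D$ and $a\in A_\rho$ whose atoms are $\lesssim1/|\mathcal D|\tau$. Then $H(\rho)=\log|\mathcal D|+o(n)$ and $H(a\mid\rho)=\log\tau+o(n)$. Let $b$ be an independent copy of $a$ given $\rho$, so that $\Prob(a=b)\lesssim1/\tau$. Both $a-b$ and $\rho(a-b)$ lie in $A_0-A_0$, and unless $a=b$ they determine $\rho$. By Proposition~\ref{prop:dilate},
\[H(\rho)+H(a-b\mid\rho)\leq2\log\Sigma-\log\tau+o(n).\]
That is,
\begin{equation}\label{eq:fibres}
H(a-b\mid\rho)\leq\log\frac{\Sigma^2}{|\mathcal D|\tau}+o(n).
\end{equation}
The left side is at least $H(a\mid\rho)$. So $E\lesssim\Sigma^2$, and hence $\Sigma^2M\gtrsim N^3$.

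\smallskip
\emph{Multiplicative structure in the sets $A_\rho$.} There are at least $|\mathcal D|\tau N/2$ good triples with $\rho\in\mathcal D$. By \eqref{eq:chain} and Markov's inequality, there is
\[\mu\gtrsim\frac{E}{\Sigma M^2}\]
such that at least half of them have $m\geq\mu$. Let $\mathcal T$ be the set of good triples with $\rho\in\mathcal D$ and $m\geq\mu$. If $\mu\leq N^{1/4}$ then $\Sigma M^3\gtrsim N^{11/4}$. Multiplying by $\Sigma^2M\gtrsim N^3$ and taking seventh powers then gives \eqref{eq:goal}. So assume that $\mu>N^{1/4}$.

Choose $(\rho,a,c)$ uniformly from $\mathcal T$. Then choose $(a',c')$ uniformly from the pairs in $A_\rho\times A$ with $a'c'=ac$. Membership of $\mathcal T$ depends only on $\rho$ and $ac$, so $(\rho,a',c')$ is also uniform on $\mathcal T$. Put $x=a'/a=c/c'$. For some $s$, with probability $\gg1/n$ the ratio $x$ lies in
\[\mathcal X=\{x:s\leq r(x)<2s\}.\]
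Condition on this event from now on. The atoms of $(\rho,a)$ and of $(\rho,a')$ are then $\lesssim1/|\mathcal D|\tau$, those of $(\rho,x)$ are $\lesssim1/|\mathcal D|\mu$, and those of $(\rho,a,a',c)$ are $\lesssim1/|\mathcal D|\tau N\mu$.

Since $c'\in A_x$, there are at most $2s$ possibilities for $c$ given $(\rho,a,a')$. Hence
\[H(\rho,a,a')\geq\log R-o(n),\qquad\text{where }R=|\mathcal D|\tau N\mu/s.\]
Both $a$ and $\rho a$ lie in $A_x$, and $(x,a,\rho a)$ determines $(\rho,a,a')$. Therefore
\begin{equation}\label{eq:first}
R\lesssim|\mathcal X|s^2.
\end{equation}

Let $(b,b')$ be an independent copy of $(a,a')$ given $\rho$. The slopes of these two vectors lie in $\mathcal X$, and they are equal with probability $\lesssim1/\mu=o(1)$. By Proposition~\ref{prop:plane},
\[2H(a,a'\mid\rho)-\log|\mathcal X|\leq H(a-b\mid\rho)+H(a'-b'\mid\rho)+o(n).\]
Apply \eqref{eq:fibres} to each term on the right, and use $H(a,a'\mid\rho)\geq\log(R/|\mathcal D|)-o(n)$. This gives
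\begin{equation}\label{eq:second}
R^2\tau^2\lesssim\Sigma^4|\mathcal X|.
\end{equation}

Multiply \eqref{eq:first} by \eqref{eq:second} and by $s^3$. By \eqref{eq:fivehalves},
\[\frac{(EN\mu)^3}{\tau}=(Rs)^3\tau^2\lesssim\Sigma^4|\mathcal X|^2s^5\leq\Sigma^4E_{5/2}^2\lesssim\Sigma^7NM^2.\]
Substituting $\mu\gtrsim E/\Sigma M^2$ and $\tau\lesssim\Sigma^{1/2}$ gives $E^6N^2\lesssim\Sigma^{21/2}M^8$. Since $E\gtrsim N^3/M$, we conclude that $N^{20}\lesssim\Sigma^{21/2}M^{14}$, which is \eqref{eq:goal}.
\end{proof}

\end{document}
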